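# The Degrees of Hardness of Provability Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be one of $\mathsf{HA}$, $\mathsf{PA}$ and their self-completions $\mathsf{HA}^*$, $\mathsf{PA}^*$, and let $U$ be $\mathsf{HA}$, $\mathsf{PA}$, $T$ or the standard model $\mathbb N$. This gives 28 relative provability logics $\mathcal{PL}(T,U)$ and $\mathcal{PL}_{\Sigma_1}(T,U)$. Mojtahedi proved that 21 of them are propositionally reducible to $\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathbb N)$, and asked which other reductions hold. We determine all reductions among all 28 logics. There are exactly ten degrees, and they form the product of the pentagon with the two-element chain. Every reduction that exists can be chosen computable.

## 1. Introduction

Provability logic reads $\Box$ as provability in a theory $T$, and asks which modal principles a second theory $U$ verifies; see the survey [AB04]. We write $\mathcal{PL}(T,U)$ for the set of these principles, and $\mathcal{PL}_{\Sigma_1}(T,U)$ when the variables range over $\Sigma_1$ sentences. The following results form our background.

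1. Solovay determined $\mathcal{PL}(\mathsf{PA},\mathsf{PA})$ and $\mathcal{PL}(\mathsf{PA},\mathbb N)$. These are his first and second theorems [Sol76].
2. Visser introduced $\mathsf{HA}^*$ and $\mathsf{PA}^*$, and determined $\mathcal{PL}(\mathsf{PA}^*,\mathsf{PA}^*)$ [Vis82].
3. Solovay's theorems follow from their $\Sigma_1$ versions by propositional arguments [AM15].
4. $\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathsf{HA})$ and $\mathcal{PL}_{\Sigma_1}(\mathsf{HA}^*,\mathsf{HA}^*)$ are decidable [AM18, VZ19, AM19].
5. Mojtahedi [Moj21] defined a propositional reducibility $\le$ between arithmetical completeness theorems. He gave a diagram of reductions among 21 logics, with $\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathbb N)$ as the hardest. The seven unrestricted logics of $\mathsf{HA}$ and $\mathsf{HA}^*$ are not covered, and five reductions involving them are conjectured.
6. Later he axiomatized $\mathcal{PL}(\mathsf{HA},\mathsf{HA})$, proved it decidable, and reduced it to its $\Sigma_1$ version [Moj22a, Moj22b].

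The conclusion of [Moj21] leaves a question open: *which reductions hold besides those in the diagram?* It suggests that there are none. We answer the question for all 28 logics.

Sort the fourteen pairs $(T,U)$ into five *kinds*.

| Kind | $T$ | $U$ |
|---|---|---|
| $\mathbf c$ | $\mathsf{PA},\mathsf{PA}^*$ | $\mathsf{PA}$ or $T$ |
| $\mathbf m$ | $\mathsf{PA},\mathsf{PA}^*$ | $\mathsf{HA}$ |
| $\mathbf i$ | $\mathsf{HA},\mathsf{HA}^*$ | $\mathsf{HA}$, $\mathsf{PA}$ or $T$ |
| $\mathbf c^+$ | $\mathsf{PA},\mathsf{PA}^*$ | $\mathbb N$ |
| $\mathbf i^+$ | $\mathsf{HA},\mathsf{HA}^*$ | $\mathbb N$ |

Order the kinds as a pentagon, with arrows pointing to the larger kind:

$$\begin{array}{ccccc}\mathbf m&\longrightarrow&\mathbf i&\longrightarrow&\mathbf i^+\\ \uparrow&&&&\uparrow\\ \mathbf c&&\longrightarrow&&\mathbf c^+\end{array}$$

Let $\Gamma,\Gamma'$ range over $\Sigma_1$ and the set $\mathrm{Sent}$ of all sentences.

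**Main Theorem.** *$\mathcal{PL}_\Gamma(T,U)\le\mathcal{PL}_{\Gamma'}(T',U')$ if and only if*

- *$\operatorname{kind}(T,U)\le\operatorname{kind}(T',U')$, and*
- *$\Gamma=\Sigma_1$ implies $\Gamma'=\Sigma_1$.*

*All these reductions can be chosen computable, and all 28 logics are decidable.*

Thus there are many new reductions: the 21 logics of [Moj21] occupy only eight degrees. There are also real obstructions. For example, Solovay's second theorem is not reducible to his first, nor even to $\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathsf{HA})$.

Two conventions enter the definition of $\le$. The auxiliary theories in a reduction must provably contain $\mathsf{HA}$; without some restriction all degrees collapse (Remark 7.2). Also, "$\Sigma_1$" is meant syntactically. Theorem 6.2 gives the complete answer when it is meant up to provable equivalence.

Our main tool is a finite description of arithmetical refutations (Section 4). For $(\mathsf{HA},\mathsf{HA})$ it gives another proof of the reduction and the decidability in item 6. It shares with [Moj22a, Moj22b] the idea of using Ghilardi's extension property [Ghi99] relative to $\Sigma_1$ parameters, but uses no result of those papers.

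## 2. Definitions and Preliminaries

Modal formulas are built from variables and $\bot$ by $\wedge,\vee,\to,\Box$. A *substitution* $\sigma$ maps variables to arithmetical sentences. Its extension $\sigma_T$ interprets $\Box$ as the provability predicate $\Box_T$. A *modal substitution* maps variables to modal formulas.

The $\Sigma_1$ formulas are generated from the $\Delta_0$ formulas by $\wedge,\vee,\exists$. A *combination* is a propositional combination. A *CNF* is a conjunction of clauses $\bigwedge a_i\to\bigvee b_j$, where the atoms are variables or boxed formulas.

A *refutation* of $A$ for $P=(\Gamma,T,U)$ is a substitution $\sigma$ with values in $\Gamma$ such that $U\nvdash\sigma_T(A)$. For $U=\mathbb N$, provability means truth. The logic $\mathcal{PL}_\Gamma(T,U)$ consists of the formulas without a refutation. We omit the subscript $\mathrm{Sent}$.

### 2.1. Preliminaries from arithmetic

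For $T\in\{\mathsf{HA},\mathsf{PA}\}$, form $\varphi^T$ by replacing, from the inside out, each implication or universal subformula $\psi$ of $\varphi$ by $\psi\wedge\Box_T\psi$. Then $T^*=\{\varphi:T\vdash\varphi^T\}$. We call $\{\mathsf{HA},\mathsf{HA}^*\}$ and $\{\mathsf{PA},\mathsf{PA}^*\}$ the two *families*.

The following facts are verifiable in $\mathsf{HA}$. They are basic properties of the translation [Vis82; VZ19, §2.2], together with the $\Pi_2$-conservativity of $\mathsf{PA}$ over $\mathsf{HA}$ [TvD88].

- **(A1)** The four theories contain $\mathsf{HA}$, are $\Sigma_1$-complete, and satisfy Löb's theorem. They prove the same implications between $\Sigma_1$ sentences.
- **(A2)** For $T\in\{\mathsf{HA},\mathsf{PA}\}$ and $S\in\Sigma_1$, $\mathsf{HA}$ proves $S^T\leftrightarrow S$ and $\Box_T\bot\to(\varphi^T\leftrightarrow\varphi)$.
- **(A3)** $T^*\vdash\varphi\to\Box_{T^*}\varphi$, and hence $T^*\vdash\neg\neg\Box_{T^*}\bot$. Moreover,
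$$\mathsf{HA}^*\vdash\varphi\leftrightarrow\varphi^{\mathsf{HA}},\qquad \mathsf{PA}^*\vdash\Box_{\mathsf{PA}^*}(\varphi\to\psi)\to\varphi\vee(\varphi\to\psi).$$

By (A1), we may write $\Box S$ without a subscript when $S\in\Sigma_1$.

**Lemma 2.1** (de Jongh, Visser). *The following hold provably in $\mathsf{PA}$, for $S\in\Sigma_1$.*

1. *Let $\theta=\bigwedge_{i<k}(\varphi_i\to\psi_i)$ and $\mathsf{HA}\vdash S\wedge\theta\to\bigvee_{k\le i<m}\varphi_i$. Then there are $\Sigma_1$ sentences $S_i$, $i<m$, such that $\mathsf{HA}$ proves $S\to\bigvee_iS_i$ and each $S_i\wedge\theta\to\varphi_i$, and $S_i=\varphi_i$ whenever $\varphi_i\in\Sigma_1$.*
2. *If $\mathsf{HA}\vdash S\to\varphi\vee\neg\varphi$, then $S\wedge\varphi$ is $\mathsf{HA}$-equivalent to a $\Sigma_1$ sentence.*

*Proof.* Let $\Box_n$ express provability in a sufficiently large finite fragment $\mathsf{HA}_n$ containing the given proof. The de Jongh translation $[\cdot]$ fixes atomic formulas, commutes with $\wedge,\vee,\exists$, and satisfies
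$$[\varphi\to\psi]=([\varphi]\to[\psi])\wedge\Box_n(\theta\to(\varphi\to\psi)),\qquad[\forall x\varphi]=\forall x[\varphi]\wedge\Box_n(\theta\to\forall x\varphi).$$
We use the following verifiable properties [Vis02]. If $\mathsf{HA}_n\vdash\varphi$, then $\mathsf{HA}\vdash[\varphi]$. Also, $\mathsf{HA}$ proves $[\varphi]\to\Box_n(\theta\to\varphi)$, $\Box_n\varphi\to\varphi$, and $[Z]\leftrightarrow Z$ for $Z\in\Sigma_1$.

Thus $\mathsf{HA}\vdash S\wedge[\theta]\to\bigvee_{k\le i<m}[\varphi_i]$. If all $[\varphi_i]$ with $i<k$ fail, then $[\theta]$ holds. So $\mathsf{PA}\vdash S\to\bigvee_{i<m}[\varphi_i]$. Put $S_i=\Box_n(\theta\to\varphi_i)$ when $\varphi_i\notin\Sigma_1$, and apply (A1). This proves (1).

For (2), take $k=0$, $\varphi_0=\varphi$ and $\varphi_1=\neg\varphi$. Then $S\wedge\varphi$ is equivalent to $S\wedge S_0$. ∎

**Lemma 2.2** (Friedman–Goldfarb–Harrington; see [Vis05]). *For each $S\in\Sigma_1$ there is $Z\in\Sigma_1$ such that $\mathsf{PA}$, and hence $\mathsf{HA}$, proves $\Box Z\leftrightarrow S\vee\Box\bot$.*

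### 2.2. Prime theories and types

We often reason in $\mathsf{ACA}_0$. Every model of $\mathsf{PA}$ expands to a model of $\mathsf{ACA}_0$, so arithmetical conclusions are provable in $\mathsf{PA}$.

A *$T$-prime* is a consistent, deductively closed set of sentences that contains $T$ and has the disjunction property. The $\mathsf{PA}$-primes are the completions of $\mathsf{PA}$. Lindenbaum's lemma is available in $\mathsf{ACA}_0$: if $T+\Delta$ proves no finite disjunction of members of $J$, then it has a maximal extension with this property, and that extension is prime.

The *trace* of a prime is the set of its $\Sigma_1$ sentences. By (A1) and Lindenbaum's lemma, the four theories have the same traces.

The next lemma is a form of Smoryński's gluing of Kripke models [Smo73] and of Iemhoff's tight predecessors [Iem01].

**Lemma 2.3** (Gluing; in $\mathsf{ACA}_0$). *Let $T\in\{\mathsf{HA},\mathsf{HA}^*\}$ and let $s$ be a trace. Let $I$ be the intersection of finitely many $T$-primes that include $s$; if there are none, $I=\mathrm{Sent}$. Then there is a $T$-prime $w\subseteq I$ with trace $s$ such that*
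$$(\varphi\to\psi)\in I\ \text{ and }\ \varphi\notin w\quad\Longrightarrow\quad(\varphi\to\psi)\in w,$$
*provided, when $T=\mathsf{HA}^*$, that $\Box_T(\varphi\to\psi)\in s$.*

*Proof.* First let $T=\mathsf{HA}$. Put
$$J=(\mathrm{Sent}\setminus I)\cup(\Sigma_1\setminus s),\qquad\Delta=s\cup\{(\varphi\to\psi)\in I:\varphi\in J\}.$$
Suppose that $\mathsf{HA}+\Delta$ proves a disjunction from $J$. Then Lemma 2.1(1) applies with $S\in s$, $\theta\in I$ and all $\varphi_i\in J$. Some $S_i$ belongs to $s$. Hence $\varphi_i\in I$, and $\varphi_i\in s$ if $\varphi_i\in\Sigma_1$. This contradicts $\varphi_i\in J$.

Let $w$ be a maximal extension of $\mathsf{HA}+\Delta$ that proves no disjunction from $J$. Then $w\subseteq I$, and its trace is $s$. Suppose that $(\varphi\to\psi)\in I$ and $\varphi\notin w$. By maximality, $w$ contains $\varphi\to\bigvee_j\chi_j$ for some $\chi_j\in J$. Each $\chi_j\to(\varphi\to\psi)$ lies in $\Delta$, so $(\varphi\to\psi)\in w$.

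For $T=\mathsf{HA}^*$, let $u$ be the $\mathsf{HA}$-prime just constructed, and put $w=\{\varphi:\varphi^{\mathsf{HA}}\in u\}$. This is an $\mathsf{HA}^*$-prime with trace $s$, and $w\subseteq I$ by (A3). Under the hypotheses, $\varphi^{\mathsf{HA}}\to\psi^{\mathsf{HA}}$ lies in $I$ and its antecedent is not in $u$, so it lies in $u$. The other conjunct of $(\varphi\to\psi)^{\mathsf{HA}}$ lies in $u$ by the proviso. ∎

For $T=\mathsf{HA}$ and the empty family of primes, any $\mathsf{PA}$-prime with trace $s$ can serve as $w$.

Let $X$ be a finite set of modal formulas closed under subformulas. A *type* is a set $t\subseteq X$ that omits $\bot$, is closed under modus ponens, and respects the truth tables of the conjunctions and disjunctions in $X$. The *$\sigma$-type* of a prime $w$ is $\{C\in X:\sigma_T(C)\in w\}$. An empty intersection of types is $X$.

A type $t$ *fits under* $I\subseteq X$ if $t\subseteq I$ and
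$$(C\to D)\in I\setminus t\quad\Longrightarrow\quad C\in t\text{ and }D\notin t.\tag{2.1}$$
It is *classical* if it fits under $X$. A classical type is determined by its atoms.

If $Y$ is a set of types and $b\subseteq\bigcap Y$ is a set of atoms, there is a unique type $\operatorname{root}(b,Y)$ that has exactly the atoms $b$ and fits under $\bigcap Y$. It is defined by recursion on formulas: it contains $C\to D$ iff $(C\to D)\in\bigcap Y$ and it omits $C$ or contains $D$.

### 2.3. Solovay sentences

A *frame* is a finite partial order $(K,\preceq)$ with a relation ${\sqsubset}\subseteq{\prec}$ and a root $0$ such that

- $\alpha\preceq\beta\sqsubset\gamma\preceq\delta$ implies $\alpha\sqsubset\delta$;
- $0\sqsubset\alpha$ for all $\alpha\ne0$.

A *leaf* is a node without $\sqsubset$-successors.

The following construction is of the kind used for interpretability and $\Pi_1$-conservativity [Ber90, Jap94], and for $\mathsf{HA}$ in [AM18, Moj21].

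**Lemma 2.4.** *For each frame there are $\Sigma_1$ sentences $S_\alpha$ with the following properties, where $L_\alpha=S_\alpha\wedge\bigwedge_{\beta\not\preceq\alpha}\neg S_\beta$.*

- **(S1)** *$\mathsf{PA}$ proves that, for a unique $\alpha$, exactly the $S_\beta$ with $\beta\preceq\alpha$ hold. Thus each trace or prime $w$ has a **label** $\ell(w)$, with $S_\beta\in w$ iff $\beta\preceq\ell(w)$.*
- **(S2)** *$L_0$ is true.*
- **(S3)** *For $\alpha\ne0$, $\mathsf{HA}\vdash S_\alpha\to\Box\bigvee_{\beta\sqsupset\alpha}S_\beta$.*
- **(S4)** *For $\alpha\sqsubset\beta$, $\mathsf{ACA}_0+L_\alpha$ proves that some trace has label $\beta$.*
- **(S5)** *For $\alpha\prec\beta$, $\mathsf{ACA}_0$ proves that every trace with label $\alpha$ is included in one with label $\beta$.*

*In particular, every $\mathsf{PA}+L_\alpha$ is consistent.*

*Proof.* By the recursion theorem, define a primitive recursive sequence of states $(\alpha,x)$, consisting of a node and a *rank*. Start at $(0,0)$, and consider each triple $(\beta,d,m)$ infinitely often. Move from $(\alpha,x)$ to $(\beta,d)$ if both of the following hold:

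- $d$ is a $\mathsf{PA}$-proof of $Z\to\neg L_\beta$ for a $\Sigma_1$ sentence $Z$, and $m$ witnesses the truth of $Z$;
- $\alpha\sqsubset\beta$, or $\alpha\prec\beta$ and $d<x$.

Let $S_\beta$ say that a node $\succeq\beta$ is reached. Nodes increase at every move, so there is provably a last state $(\lambda,x_\infty)$. This gives (S1), with $L_\alpha$ equivalent to $\lambda=\alpha$. We have
$$\mathsf{PA}\vdash\forall x\,\Box_{\mathsf{PA}}(\lambda\ne0\to x_\infty>\dot x).\tag{2.2}$$
Indeed, given $x$, $\mathsf{PA}$ can list the proofs $d\le x$ and prove their conclusions. A last move using one of them would give $Z$, $Z\to\neg L_\lambda$ and $L_\lambda$. Soundness and (2.2) give (S2).

For (S3), reason in $\mathsf{PA}$. Suppose that $(\gamma,x)$ is reached with $\gamma\succeq\alpha$. It is provable that this state is reached and that $x_\infty>x$. Hence, provably, some later move does not lower the rank. That move is along $\sqsubset$, so $\alpha\sqsubset\lambda$. Now apply (A1).

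For (S4), a proof of $\neg L_\beta$ would cause a move from the last state. So $\mathsf{PA}+L_\beta$ is consistent and has a completion.

For (S5), let $s$ have label $\alpha$. If $\mathsf{PA}+s+L_\beta$ is inconsistent, some $d$ proves $Z\to\neg L_\beta$ with $Z\in s$. By (2.2), $\mathsf{PA}+Z+L_\alpha$ proves that $\alpha=0$ or $d<x_\infty$. In either case it proves that a further move occurs. So $\mathsf{PA}\vdash Z\to\neg L_\alpha$. But a $\mathsf{PA}$-prime with trace $s$ contains both $Z$ and $L_\alpha$. ∎

## 3. Reduction of Arithmetical Completeness

**Definition 3.1.** Let $[\![\sigma]\!]$ be the least set of substitutions that contains $\sigma$ and is closed under $\rho\mapsto\rho_R\circ\tau$. Here $\tau$ is any modal substitution, and $R$ is any recursively axiomatized theory which, provably in $\mathsf{HA}$, contains $\mathsf{HA}$.

For triples $P,P'$, write $P\le P'$ if there is a map $f$ on modal formulas such that, for all $A$:

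- **R1.** If $A$ has a $P$-refutation, then $f(A)$ has a $P'$-refutation.
- **R2.** If $\sigma$ is a $P'$-refutation of $f(A)$, then $[\![\sigma]\!]$ contains a $P$-refutation of $A$.

The reduction is *computable* if $f$ is.

This is [Moj21, Definition 4.1], with the stated convention on $R$ and with the provability logics themselves as the modal theories. As in that paper, we also write $\le$ between the names of the logics. The relation is reflexive and transitive. For irrefutable $A$ we always take $f(A)=\top$.

Say that $\sigma$ *generates* the values of the members of $[\![\sigma]\!]$.

**Lemma 3.2.** *Each sentence $\varphi$ generated by $\sigma$ is a combination of values of $\sigma$ and sentences $\Box_R\psi$. Consequently $\mathsf{HA}+\Box\bot\vdash\varphi\leftrightarrow\sigma(F)$ for some box-free $F$.*

*Proof.* The first statement follows by induction on the definition of $[\![\sigma]\!]$. For the second, use $\mathsf{HA}\vdash\Box\bot\to\Box_R\psi$. ∎

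## 4. Finite Descriptions of Refutations

Fix $A$ and $P=(\Gamma,T,U)$ with $U\in\{\mathsf{HA},\mathsf{PA},\mathbb N\}$. Let $X$ consist of $\bot$, the subformulas of $A$, and $\Box C$ for each of these formulas $C$.

The *rigid* members of $X$ are its boxed formulas and, if $\Gamma=\Sigma_1$, its variables. Write $r(t)$ for the rigid part of a type $t$. For unstarred $T$, *$T$-fits* means fits. For starred $T$ it is defined in the same way, except that (2.1) is required only when $\Box(C\to D)\in t$.

### 4.1. Kripke semantics

**Definition 4.1.** A *chart* for $A$ consists of:

- a frame $K$ with upward closed sets $K_{\rm in}\subseteq K^+\subseteq K$, where $K_{\rm in}=K$ if $U=\mathbb N$, and $0\notin K^+$ otherwise;
- a type $t_\alpha$ for each $\alpha\in K^+$;
- a set of types $c_\alpha\ni t_\alpha$ for each $\alpha\in K_{\rm in}$.

Nodes of $K_{\rm in}$ are *inner*, and nodes of $K^+\setminus K_{\rm in}$ are *outer*. We require the following for $\alpha\in K^+$.

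- **(C1)** If $\alpha\preceq\beta$, then $r(t_\alpha)\subseteq r(t_\beta)$.
- **(C2)** If $\alpha\sqsubset\beta$ or $\alpha=\beta=0$, then $\beta$ is inner and $\{C:\Box C\in t_\alpha\}\subseteq\bigcap c_\beta$. If also $\alpha$ is inner and $T$ is starred, then $t_\alpha\subseteq\bigcap c_\beta$.
- **(C3)** If $\Box C\in X\setminus t_\alpha$, there is $\beta\sqsupset\alpha$ with $C\notin t_\beta$. When $C=D\to E$, it can be chosen with $D\in t_\beta$ and $E\notin t_\beta$.
- **(C4)** Let $T\in\{\mathsf{PA},\mathsf{PA}^*\}$ and let $\alpha$ be inner. Then $c_\alpha=\{t_\alpha\}$, and $t_\alpha$ $T$-fits under $X$. If $T=\mathsf{PA}^*$, then $t_\alpha\subseteq t_\beta$ for $\beta\succeq\alpha$.
- **(C5)** Let $T\in\{\mathsf{HA},\mathsf{HA}^*\}$ and let $\alpha$ be inner. Then:
  - (a) $c_\beta\subseteq c_\alpha$ for $\beta\succeq\alpha$;
  - (b) for each $Y\subseteq c_\alpha$, some $t\in c_\alpha$ with $r(t)=r(t_\alpha)$ $T$-fits under $\bigcap Y$;
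  - (c) if $\alpha\ne0$, then $t_\alpha$ fits under $\bigcap\{t_\beta:\beta\succ\alpha,\ t_\beta\supseteq t_\alpha\}$.
- **(C6)** Let $U\ne\mathbb N$. For each outer $\alpha$, the type $t_\alpha$ fits under $\bigcap\{t_\beta:\beta\succ\alpha,\ \beta\text{ outer}\}$. The type of some outer node omits $A$. If $U=\mathsf{PA}$, there is only one outer node.
- **(C7)** Let $U=\mathbb N$. There is a classical type $v$ with $A\notin v$ and $r(v)=r(t_0)$. If $T$ is unstarred, then $v=t_0$.

Inner nodes describe $T$-primes, and outer nodes describe $U$-primes.

**Lemma 4.2.** *If $A$ has a $P$-refutation, then it has a chart whose size is computably bounded in $A$. In this chart $K\setminus\{0\}\subseteq K^+$, and there is a chain $0\sqsubset\alpha\sqsubset\beta$. If $T\in\{\mathsf{PA},\mathsf{PA}^*\}$, then $\prec$ and $\sqsubset$ agree on inner nodes.*

*Proof.* Let $\sigma$ be a refutation, and write $t(w)$ for the $\sigma$-type of $w$. For a $T$-prime $w$, define $c(w)$ as follows. In the $\mathsf{PA}$ family, $c(w)=\{t(w)\}$. In the $\mathsf{HA}$ family, $c(w)$ is the set of types of the $T$-primes that include the trace of $w$.

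*Nodes.* The inner nodes other than $0$ are the pairs $(c_\alpha,t_\alpha)=(c(w),t(w))$ that occur in *some model of $\mathsf{ACA}_0$*. If $U=\mathsf{HA}$, the outer nodes are the types of the $\mathsf{HA}$-primes of the standard model. If $U=\mathsf{PA}$, the outer node is the type of one $\mathsf{PA}$-prime omitting $\sigma_T(A)$. The size bound is clear.

*Relations.* For inner $\beta$, put $\alpha\sqsubset\beta$ when
$$r(t_\alpha)\subsetneq r(t_\beta),\qquad\{C:\Box C\in t_\alpha\}\subseteq\bigcap c_\beta,$$
and, for inner $\alpha$ in the $\mathsf{HA}$ family, $c_\beta\subseteq c_\alpha$.

Between inner nodes in the $\mathsf{PA}$ family, let $\prec$ be $\sqsubset$. Between inner nodes in the $\mathsf{HA}$ family, put
$$\alpha\preceq\beta\iff c_\beta\subseteq c_\alpha\ \text{ and }\ \bigl(r(t_\alpha)\subsetneq r(t_\beta)\text{ or }t_\alpha\subseteq t_\beta\bigr).$$
Order the outer nodes by inclusion. From outer to inner nodes, let $\prec$ be $\sqsubset$.

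Adding a new root $0$ gives a frame. If $U=\mathbb N$, give $0$ the data $(c(w_0),t(w_0))$. Here $w_0$ is a $T$-prime with the trace of $\mathrm{Th}(\mathbb N)$, and $w_0=\mathrm{Th}(\mathbb N)$ if $T$ is unstarred. Put $v=t(\mathrm{Th}(\mathbb N))$. This gives (C7).

*(C1), (C2), (C5a).* Except for the second sentence of (C2), these hold by definition when $\alpha\ne0$. They hold at $0$ because the standard sentences of a $T$-prime in any model form an actual $T$-prime. For the second sentence of (C2), a boxed member of $t_\alpha$ lies in $r(t_\beta)\subseteq\bigcap c_\beta$. For any other $C\in t_\alpha$, we have $\Box C\in t_\alpha$ by (A3).

*(C3).* Let $\alpha$ come from a prime with trace $s$ in a model $\mathfrak M$. In $\mathfrak M$, take a $\mathsf{PA}$-prime $u$ with trace $s$. Its standard sentences form the first-order theory of some model $\mathfrak N$ of $\mathsf{ACA}_0$. The rigid formulas true in $\mathfrak N$ under $\sigma_T$ are exactly those in $r(t_\alpha)$.

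By Löb's theorem in $\mathfrak N$, some $T$-prime of $\mathfrak N$ contains $\sigma_T(\Box C)$ and omits $\sigma_T(C)$. If $C=D\to E$, we can make it contain $\sigma_T(D)$ and omit $\sigma_T(E)$. Let $\beta$ be its node. In $\mathfrak N$, the theory $T$ proves the interpretations of all members of $r(t_\alpha)$ and of all $C'$ with $\Box C'\in t_\alpha$. This gives the two displayed conditions for $\alpha\sqsubset\beta$.

For the third condition, suppose that $t\notin c_\alpha$, and put $\chi=\sigma_T(\bigwedge t\to\bigvee(X\setminus t))$. In $\mathfrak M$ we have $T\vdash Z\to\chi$ for some $Z\in s$. Hence $\Box_T\chi\in u$, by formalized $\Sigma_1$-completeness. So $\mathfrak N\models\Box_T\chi$, and $t\notin c_\beta$.

*The remaining conditions.* (C4) is immediate for $\mathsf{PA}$, and follows from (A3) and (C2) for $\mathsf{PA}^*$. Condition (C5b) is Lemma 2.3 in the model from which $\alpha$ comes. For (C5c), and for (C6) when $U=\mathsf{HA}$, suppose that $t_\alpha$ omits both $C\to D$ and $C$. Extend the corresponding prime to one that contains $\sigma_T(C)$ and omits $\sigma_T(D)$. Its node $\beta\succ\alpha$ has $t_\beta\supsetneq t_\alpha$ and omits $C\to D$. For $U=\mathsf{PA}$, the outer type is classical. ∎

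### 4.2. Arithmetical interpretations

Fix any chart, with sentences $S_\alpha$ from Lemma 2.4.

**Lemma 4.3.** *There are combinations $G(C)$, $C\in X$, of the $S_\alpha$ for which $\mathsf{ACA}_0$ proves the following. Here $\alpha$ is inner, $w$ ranges over the $T$-primes with label $\alpha$, and $g(w)=\{C:G(C)\in w\}$.*

- **(G1)** *$g(w)\in c_\alpha$ and $r(g(w))=r(t_\alpha)$.*
- **(G2)** *If $(C\to D)\in X\setminus g(w)$, then either $(G(C)\to G(D))\notin w$, or $T$ is starred and $\Box(C\to D)\notin t_\alpha$.*
- **(G3)** *If $\alpha\ne0$, each trace with label $\alpha$ is the trace of some $w$ with $g(w)=t_\alpha$.*
- **(G4)** *If $T$ is unstarred, $t_\alpha$ is classical and $w$ is a $\mathsf{PA}$-prime, then $g(w)=t_\alpha$.*

*Proof.* For $T=\mathsf{PA}$, let $G(C)$ be the disjunction of the $L_\beta$ with $\beta$ inner and $C\in t_\beta$. For $T=\mathsf{PA}^*$, use $S_\beta$ in place of $L_\beta$. In both cases $g(w)=t_\alpha$, and the claims follow from (C4).

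Now let $T\in\{\mathsf{HA},\mathsf{HA}^*\}$. List the pairs $(\alpha,I)$ with $\alpha$ inner and $I$ an intersection of members of $c_\alpha$, as $(\alpha_1,I_1),\dots,(\alpha_m,I_m)$. List them so that pairs which are larger in the product of $\preceq$ and $\subseteq$ come first.

By (C5b), choose $e_k\in c_{\alpha_k}$ with $r(e_k)=r(t_{\alpha_k})$ that $T$-fits under $I_k$. Take $e_k=t_{\alpha_k}$ whenever this is possible. Define recursively
$$V_k=\bigvee_{j<k}Q_j,\qquad G_k(C)=\bigvee_{j<k,\ C\in e_j}Q_j,\qquad Q_k=S_{\alpha_k}\wedge\bigwedge_{C\in I_k}(V_k\to G_k(C)),$$
and put $G=G_{m+1}$. Let $n(w)$ be the least $k$ with $Q_k\in w$, or $\infty$ if there is none. Then
$$n(w)<k\quad\Longrightarrow\quad\{C:G_k(C)\in w\}=e_{n(w)}.\tag{4.1}$$
This is clear for $k=n(w)+1$. It persists from $k$ to $k+1$, since $V_k,Q_k\in w$ give $e_k\subseteq I_k\subseteq\{C:G_k(C)\in w\}$.

Put $J_k(w)=\{C:(V_k\to G_k(C))\in w\}$. By (4.1) and Lindenbaum's lemma,
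$$J_k(w)=\bigcap\{e_{n(w')}:w'\supseteq w,\ n(w')<k\}.\tag{4.2}$$
Also, $Q_k\in w$ iff $\alpha_k\preceq\ell(w)$ and $I_k\subseteq J_k(w)$.

We show by induction on $k\le m+1$ that
$$n(w)\ge k\quad\Longrightarrow\quad(\ell(w),J_k(w))\text{ is listed, with index at least }k.\tag{4.3}$$
Note that if $n(w)=k$, this pair is at least $(\alpha_k,I_k)$ in the product order, so (4.3) forces equality.

By the induction hypothesis and this remark, each type $e_{n(w')}$ in (4.2) lies in $c_{\ell(w')}\subseteq c_{\ell(w)}$. So the pair is listed. If $k>1$, the pair $(\ell(w),J_{k-1}(w))$ has index at least $k-1$. Its index is not $k-1$, because $Q_{k-1}\notin w$. Since $J_k(w)\subseteq J_{k-1}(w)$, we obtain (4.3).

Taking $k=m+1$ shows that $n(w)$ is finite. For $k=n(w)$ we now have
$$g(w)=e_k,\qquad\ell(w)=\alpha_k,\qquad J_k(w)=I_k.$$
This proves (G1). A $\mathsf{PA}$-prime has no proper prime extension, so for it $I_k=X$. This proves (G4).

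For (G2), use induction on $k=n(w)$. If $(C\to D)\in I_k$, use that $e_k$ $T$-fits under $I_k$. Otherwise, (4.2) gives $w'\supseteq w$ with $n(w')<k$ and $(C\to D)\notin g(w')$. Apply the induction hypothesis to $w'$, and use (C1).

For (G3), use downward induction on $\alpha$. Let $s$ have label $\alpha$. For each $\beta\succ\alpha$ with $t_\beta\supseteq t_\alpha$, (S5) and the induction hypothesis give $w_\beta\supseteq s$ with label $\beta$ and $g(w_\beta)=t_\beta$. Glue these primes to obtain $w$ with trace $s$, and put $k=n(w)$.

We have $n(w_\beta)<k$, because $Q_k\in w_\beta$ and $\beta\ne\alpha_k$. So $I_k\subseteq\bigcap_\beta t_\beta$.

We claim that $t_\alpha\subseteq I_k$. Let $C\in t_\alpha$. Every $w_\beta$ contains $V_k\to G_k(C)$, and $V_k\notin w$. So Lemma 2.3 puts this implication in $w$, once we check the proviso for $\mathsf{HA}^*$. In that case (C2), (G1) and (4.1) show that every $T$-prime with label $\sqsupset\alpha$ contains the implication. Thus
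$$T\vdash\bigvee_{\gamma\sqsupset\alpha}S_\gamma\to(V_k\to G_k(C)),$$
and (S3) gives the proviso.

By (C5c) and $t_\alpha\subseteq I_k\subseteq\bigcap_\beta t_\beta$, the type $t_\alpha$ fits under $I_k$. Hence $g(w)=e_k=t_\alpha$. ∎

### 4.3. Arithmetical completeness

**Lemma 4.4.** *Each chart for $A$ gives a $P$-refutation $\rho$ of $A$ with the following properties.*

1. *Its values are combinations of the $S_\alpha$ and, if $T$ is starred, $\Box\bot$.*
2. *If $U\ne\mathbb N$, then $U\nvdash S_\alpha\to\rho_T(A)$ for some outer $\alpha$.*
3. *If $T$ is unstarred, each $T$-prime $w$ with an inner label has $\rho$-type $g(w)$.*

*Proof.* Put $S_{\rm in}=\bigvee_{\alpha\in K_{\rm in}}S_\alpha$ and $S(p)=\bigvee\{S_\alpha:\alpha\in K^+,\ p\in t_\alpha\}$. For $p\in X$, define
$$\rho(p)=\begin{cases}S(p)&\text{if }\Gamma=\Sigma_1,\\(S_{\rm in}\to G(p))\wedge(S_{\rm in}\vee S(p))&\text{otherwise.}\end{cases}$$
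Send the other variables to $\bot$. We prove two claims by simultaneous induction on $C\in X$.

- (a) $T\vdash S_{\rm in}\to(\rho_T(C)\leftrightarrow G(C))$.
- (b) If $C$ is boxed, a trace with label $\alpha\in K^+$ contains $\rho_T(C)$ iff $C\in t_\alpha$.

For (b), let $C=\Box D$. If $C\in t_\alpha$ and $\alpha\ne0$, then (C2), (G1) and (a) for $D$ give $T\vdash\bigvee_{\beta\sqsupset\alpha}S_\beta\to\rho_T(D)$. Now apply (S3). If $C\in t_0$, the same facts give $T\vdash\rho_T(D)$.

If $C\notin t_\alpha$, then by (C3), (S4), (G3) and (a), the theory $\mathsf{ACA}_0+L_\alpha$ proves that some $T$-prime omits $\rho_T(D)$. So $\mathsf{PA}+L_\alpha\vdash\neg\rho_T(C)$.

For (a), it suffices to consider a $T$-prime $w$ with an inner label $\alpha$. The cases of variables, $\bot$, $\wedge$, $\vee$ and $\Box$ follow from the definitions, (G1) and (b). Let $C=D\to E$. We must show that $C\in g(w)$ iff $(G(D)\to G(E))\in w$.

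If $C\in g(w)$, then the type $g(w')$ contains $C$ for every prime $w'\supseteq w$. So the implication lies in $w$.

If $C\notin g(w)$, then (G2) settles the matter unless $T$ is starred and $\Box C\notin t_\alpha$. In that case (C3), (S4) and (G3) give
$$\mathsf{PA}+L_\alpha\vdash\neg\Box_T(G(D)\to G(E)).$$
So the trace of $w$ omits $\Box_T(G(D)\to G(E))$. By (A3), $w$ omits the implication. This proves (a), (b) and property 3.

*The case $U\ne\mathbb N$.* We show by downward induction that each trace with an outer label $\alpha$ is the trace of a $U$-prime that contains $\neg S_{\rm in}$ and has $\rho$-type $t_\alpha$.

Using (S5), take such primes $w_\beta$ including the given trace, for all outer $\beta\succ\alpha$. Glue them, for $\mathsf{HA}$, to obtain $w$. If there are no such $\beta$, take a $\mathsf{PA}$-prime. Lemma 2.3 gives $\neg S_{\rm in}\in w$.

Types increase along outer nodes. So the definition of $\rho$ and (b) show that the $\rho$-type of $w$ has the same atoms as $t_\alpha$. Both types fit under $\bigcap_\beta t_\beta$, by Lemma 2.3 and (C6). Hence they are equal. Choosing $\alpha$ with $A\notin t_\alpha$ gives property 2.

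*The case $U=\mathbb N$.* The prime $\mathrm{Th}(\mathbb N)$ has label $0$. If $T$ is unstarred, its $\rho$-type is $v$ by (G4). If $\Gamma=\Sigma_1$, its $\rho$-type is classical and has the same atoms as $v$, so again it is $v$.

In the remaining case, replace $\rho(p)$ by $\rho(p)\vee\neg\Box\bot$ when $p\in v$, and by $\rho(p)\wedge\neg\neg\Box\bot$ otherwise. By (A3), this changes nothing up to $T$-equivalence. So the boxed formulas keep their truth values, and the variables receive those of $v$. In every case $\rho_T(A)$ is false. ∎

**Theorem 4.5.** *All 28 logics are decidable. In each of them, a refutable formula has a refutation whose values are combinations of $\Sigma_1$ sentences.*

*Proof.* Refuting $A$ in $U=T$ is the same as refuting $\Box A$ in $\mathbb N$. So Lemmas 4.2 and 4.4 cover all cases. The existence of a chart of bounded size is decidable. ∎

**Corollary 4.6.** *Let $U\in\{\mathsf{HA},\mathbb N\}$ and $A\notin\mathcal{PL}_\Gamma(\mathsf{PA},U)$. There are finitely many $\Sigma_1$ sentences $S_\alpha$, and a substitution $\rho$ whose values are combinations of them and lie in $\Gamma$, such that*
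$$U\nvdash\Box_{\mathsf{HA}}\delta\to\rho_{\mathsf{PA}}(A)\qquad\text{and}\qquad\mathsf{HA}\vdash\Box\Box\bot\to\Box_{\mathsf{HA}}\delta,$$
*where $\delta=\bigwedge_\alpha(\Box\bot\to S_\alpha\vee\neg S_\alpha)$. In particular, $\mathsf{HA}\vdash\delta$ if $U=\mathbb N$.*

*Proof.* Use the chart of Lemma 4.2. By (S1), (S4) and (A1), the theory $\mathsf{HA}+S_{\rm in}+\Box\bot$ proves the disjunction of the $S_\gamma$ with $\gamma$ an inner leaf. Such a $\gamma$ is $\preceq$-maximal, so $\mathsf{HA}+S_\gamma$ proves or refutes each $S_\alpha$. Thus $\mathsf{HA}\vdash S_{\rm in}\to\delta$. This settles the case $U=\mathbb N$.

For $U=\mathsf{HA}$, (S3) gives $\mathsf{HA}\vdash S_\alpha\to\Box_{\mathsf{HA}}\delta$ for all $\alpha\ne0$. The first claim follows from Lemma 4.4(2). The chain $0\sqsubset\alpha\sqsubset\beta$ and (S4) give $\mathsf{PA}+L_0\vdash\neg\Box\Box\bot$. Hence $\mathsf{HA}\vdash\Box\Box\bot\to\bigvee_{\alpha\ne0}S_\alpha$, which proves the second claim. ∎

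## 5. Reductions

### 5.1. Translations

Divide the variables into two sorts, $z$ and $q$. A substitution is *tame* if each $\sigma(z)$ is $\Sigma_1$ and each $\sigma(q)$ has the form $\Box\bot\wedge\theta$. The $\Sigma_1$ substitutions are the case without $q$-variables. By (A2), both translations $(\cdot)^T$ fix the values of a tame substitution up to $\mathsf{HA}$-equivalence.

The next lemma extends Visser's NNIL approximation [Vis02] from $\Sigma_1$ substitutions to tame ones.

**Lemma 5.1.** *For each box-free $F$ one can compute a combination $F^\circ$ of its variables and $\Box\bot$ such that, for all tame $\sigma$,*
$$\mathsf{HA}\vdash\Box_{\mathsf{HA}}\sigma(F)\leftrightarrow\Box_{\mathsf{HA}^*}\sigma(F^\circ).$$

*Proof.* Represent $\Box\bot$ by a new variable $z_0$. Let $Z$ consist of $z_0$ and the $z$-variables of $F$. Use types over $X=\mathrm{Sub}(F)\cup Z$. By downward recursion on $b\subseteq Z$, define *patterns* $\pi$ of level $b$, formulas $N_\pi$, and sets $W_\pi$ of types containing $b$.

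If $z_0\in b$, a pattern is a type $\pi$ with $\pi\cap Z=b$. Put
$$N_\pi=\bigwedge\pi\to\bigvee(X\setminus\pi),\qquad W_\pi=\{\pi\}.$$
If $z_0\notin b$, a pattern is a pair $\pi=(b,\Pi)$, where $\Pi$ is a set of patterns of levels properly containing $b$. Put
$$N_\pi=\bigwedge b\to\Bigl(\bigvee(Z\setminus b)\vee\bigvee_{\pi'\in\Pi}N_{\pi'}\Bigr).$$
Let $W_\pi$ be the least set that includes $W_{\pi'}$ for all $\pi'\in\Pi$ and contains $\operatorname{root}(b,Y)$ for each of its subsets $Y$.

There are finitely many patterns. Let $F^\circ$ be the conjunction of those $N_\pi$ for which some member of $W_\pi$ omits $F$. We prove three claims in $\mathsf{ACA}_0$.

*First, $\mathsf{HA}\vdash\sigma(F)$ implies $\mathsf{HA}\vdash\sigma(F^\circ)$.* It suffices to show that if an $\mathsf{HA}$-prime $w$ omits $\sigma(N_\pi)$, then each member of $W_\pi$ is the type of a prime including the trace of $w$. This is immediate when $z_0\in b$.

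Otherwise, extend $w$ to a prime that contains the antecedent of $\sigma(N_\pi)$ and omits its consequent. Let $s$ be its trace. By induction, the types of the primes including $s$ include every $W_{\pi'}$. They are closed under $Y\mapsto\operatorname{root}(b,Y)$ by gluing, since a prime with trace $s$ omits $\Box\bot$ and hence every $\sigma(q)$.

*Second, $\mathsf{HA}\vdash\sigma(F^\circ\to F)$.* It suffices to check $F^\circ\to F$ in the finite intuitionistic Kripke models of the formulas $q\to z_0$. Let $b_x$ be the part of $Z$ forced at a node $x$. Let $\pi_x$ be the type of $x$ if $z_0\in b_x$. Otherwise put
$$\pi_x=(b_x,\{\pi_y:y>x,\ b_y\supsetneq b_x\}).$$
By downward induction, $x$ does not force $N_{\pi_x}$, and its type lies in $W_{\pi_x}$. For the latter, when $z_0\notin b_x$, note that $W_{\pi_y}\subseteq W_{\pi_x}$ for all $y>x$. The type of $x$ is then $\operatorname{root}(b_x,Y)$, where $Y$ is the set of types of these $y$. So a node that does not force $F$ does not force $F^\circ$.

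*Third, $\mathsf{HA}\vdash\sigma(N_\pi)^{\mathsf{HA}}\to\sigma(N_\pi)$.* If $z_0\in b$, the antecedent of $N_\pi$ supplies $\Box\bot$, and (A2) applies. Otherwise use induction and the invariance of $\Sigma_1$ sentences.

These claims and $\mathsf{HA}\subseteq\mathsf{HA}^*$ give the equivalence in $\mathsf{PA}$, and hence in $\mathsf{HA}$ by (A1). ∎

**Lemma 5.2.** *If $R,R'$ are in the same family, then from $A$ one can compute $A'$ such that $\mathsf{HA}\vdash\sigma_R(A)\leftrightarrow\sigma_{R'}(A')$ for all tame $\sigma$. For $\Sigma_1$ substitutions this also holds when $R$ is in the $\mathsf{PA}$ family and $R'$ is in the $\mathsf{HA}$ family.*

*Proof.* Translate from the inside out, treating boxed subformulas as new $z$-variables. It is then enough to translate $\Box F$ with $F$ box-free.

- From $T^*$ to $T$, replace each implication $C$ in $F$ by $C\wedge\Box C$, from the inside out.
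- From $\mathsf{HA}$ to $\mathsf{HA}^*$, use Lemma 5.1.
- From $\mathsf{PA}$ to $\mathsf{PA}^*$, replace $F$ by a classically equivalent CNF. For an interpreted clause $\varphi$, the sentence $\varphi^{\mathsf{PA}}$ is equivalent to $\varphi\wedge\Box_{\mathsf{PA}}\varphi$.

For $\Sigma_1$ substitutions, the CNF also translates from $\mathsf{PA}$ to the $\mathsf{HA}$ family, by (A1). The remaining cases follow by composition. ∎

**Lemma 5.3.** *Suppose that $\operatorname{kind}(T,U)\le\operatorname{kind}(T',U')$. From $A$ one can compute $B$ such that, for all $\Sigma_1$ substitutions,*
$$U\vdash\sigma_T(A)\iff U'\vdash\sigma_{T'}(B).$$
*This extends to tame substitutions if $T,T'$ are in the same family, except possibly when that is the $\mathsf{HA}$ family and $U=\mathsf{PA}$.*

*Proof.* Lemma 5.2 translates $A$ from $T$ to a formula $A'$ for $T'$. If $U=U'$, take $B=A'$.

Suppose that $U\ne U'$. The order of kinds shows that $U\ne\mathbb N$, and that $T'$ is in the $\mathsf{HA}$ family if $U$ is. Under the hypothesis of the tame case, $U$ is in the family of $T'$. So Lemma 5.2 also translates from $U$ to $T'$. Treating the boxed subformulas of $A'$ as variables, we obtain $B$ with
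$$\mathsf{HA}\vdash\sigma_{T'}(B)\leftrightarrow\Box_U\sigma_T(A).$$
Finally, $U'$ proves exactly the true $\Sigma_1$ sentences. ∎

To pass between the families with unrestricted substitutions, we use a modal hypothesis that forces sentences to be $\Sigma_1$ up to equivalence. As in [Moj21], obtain $A^\dagger$ by putting the scope of each box in CNF, from the inside out. For each variable $p$ of $A$, take a new variable $p'$, and put
$$H=\bigwedge_p\bigl((p\to\Box p')\wedge(\Box p'\to p\vee\neg p)\bigr),\qquad A^\flat=\Box H\to A^\dagger.$$

**Lemma 5.4.** *Let $U\in\{\mathsf{HA},\mathbb N\}$.*

1. *If $U\nvdash\sigma_{\mathsf{HA}}(A^\flat)$, then $U\nvdash\sigma_{\mathsf{PA}}(A)$. If also $U=\mathbb N$, then $\sigma(p)$ is $\mathsf{HA}$-equivalent to a $\Sigma_1$ sentence for each variable $p$ of $A$.*
2. *Let $\rho$ be a $\Sigma_1$ substitution and $\delta=\bigwedge_p(\Box\bot\to\rho(p)\vee\neg\rho(p))$. If $U\nvdash\Box_{\mathsf{HA}}\delta\to\rho_{\mathsf{PA}}(A)$, then $A^\flat\notin\mathcal{PL}(\mathsf{HA},U)$.*

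*Proof.* For every $\sigma$ and every subformula $C$ of $A$, we claim that
$$\mathsf{HA}\vdash\sigma_{\mathsf{HA}}(\Box H)\to\bigl(\sigma_{\mathsf{PA}}(C)\leftrightarrow\sigma_{\mathsf{HA}}(C^\dagger)\bigr).\tag{5.1}$$
In the induction, only $C=\Box D$ needs an argument. By (A1), we may reason in $\mathsf{PA}$. Assume that $\mathsf{HA}\vdash\sigma_{\mathsf{HA}}(H)$. By Lemma 2.1(2), each $\sigma(p)$ is $\mathsf{HA}$-equivalent to a $\Sigma_1$ sentence. Also $\mathsf{HA}\vdash\sigma_{\mathsf{HA}}(\Box H)$, so $\sigma_{\mathsf{PA}}(D)$ and $\sigma_{\mathsf{HA}}(D^\dagger)$ are $\mathsf{HA}$-equivalent by induction. By (A1), $\mathsf{PA}$ proves the latter sentence iff $\mathsf{HA}$ proves its CNF. This proves (5.1) and part 1.

For part 2, put $\sigma(p)=\rho(p)$. By Lemma 2.2, choose $\sigma(p')$ with $\mathsf{HA}\vdash\Box\sigma(p')\leftrightarrow\rho(p)\vee\Box\bot$. Then $\mathsf{HA}\vdash\delta\to\sigma_{\mathsf{HA}}(H)$. By (5.1), $\sigma$ refutes $A^\flat$. ∎

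### 5.2. The reductions that hold

**Theorem 5.5.** *The two conditions of the Main Theorem imply that there is a computable reduction.*

*Proof.* We give five reductions. In each, $A$ is assumed refutable.

**(i) $(\mathrm{Sent},T,U)\le(\Sigma_1,T,U)$.** By Theorem 4.5, there is a box-free modal substitution $\tau_0$ with $\tau_0(A)\notin\mathcal{PL}_{\Sigma_1}(T,U)$. Put $f(A)=\tau_0(A)$. For R2, use $\sigma_T\circ\tau_0$.

**(ii) $(\Sigma_1,T,U)\le(\Sigma_1,T',U')$ when the kinds are ordered.** Apply Lemma 5.3, leaving the substitution unchanged.

**(iii) $(\mathrm{Sent},T,U)\le(\mathrm{Sent},T',U')$ in the tame case of Lemma 5.3.** Take $\tau_0$ as in (i), and put
$$\tau_1(p)=z_p\wedge(\Box\bot\to q_p),\qquad\tau_2(z)=\Box z,\qquad\tau_2(q)=\Box\bot\wedge q.$$
Let $B$ correspond to $\tau_1\tau_0(A)$ under Lemma 5.3, and put $f(A)=\tau_2(B)$.

For every $\sigma$, the substitution $\rho=\sigma_{T'}\circ\tau_2$ is tame. So $\sigma$ refutes $f(A)$ iff $\rho_T\circ\tau_1\tau_0$ refutes $A$. This gives R2.

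For R1, let $p\mapsto S_p$ be a $\Sigma_1$ refutation of $\tau_0(A)$. Put $\sigma(q_p)=S_p$, and choose $\sigma(z_p)$ by applying Lemma 2.2 to $S_p$. Then $\rho_T(\tau_1(p))$ is $\mathsf{HA}$-equivalent to $(S_p\vee\Box\bot)\wedge(\Box\bot\to S_p)$, and hence to $S_p$.

**(iv) $(\mathrm{Sent},T,\mathsf{PA})\le(\mathrm{Sent},T,T)$.** By (S3), each $S_\alpha$ with $\alpha\ne0$ implies some $\Box^k\bot$. So Lemma 4.4(2) gives a substitution $\rho$, a number $n\ge0$, and a model of
$$\mathsf{PA}+\Box^{n+1}\bot+\neg\Box^n\bot+\neg\rho_T(A).$$
Let $v(p)\in\{\top,\bot\}$ be the value of $\rho(p)$ in this model. Obtain $A_v$ by replacing each occurrence of a variable $p$ outside boxes by $v(p)$. Let $f(A)$ be a CNF of
$$F=\Box^{n+1}\bot\to(\Box^n\bot\vee A_v).$$
All its atoms are boxed. So by (A1), $T\vdash\sigma_T(f(A))$ iff $\mathsf{PA}\vdash\sigma_T(F)$. Taking $\sigma=\rho$ gives R1.

For R2, take a model of $\mathsf{PA}+\neg\sigma_T(F)$, and put
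$$\tau(p)=(\Box^n\bot\to p)\wedge(\Box^n\bot\vee v(p)).$$
In this model, $\sigma_T(\tau(p))$ has the value $v(p)$. The model also satisfies that $T$ proves $\Box^n\bot$, and hence that $T$ proves $\sigma_T(\tau(p)\leftrightarrow p)$. So $\tau$ preserves the truth values of the interpreted boxed formulas. Thus $\sigma_T\circ\tau$ refutes $A$.

**(v) $(\mathrm{Sent},\mathsf{PA},U)\le(\mathrm{Sent},\mathsf{HA},U)$ for $U\in\{\mathsf{HA},\mathbb N\}$.** Write the refutation from Corollary 4.6 as a box-free modal substitution $\tau_0$ followed by the substitution of the $S_\alpha$. Put $f(A)=\tau_0(A)^\flat$. Lemma 5.4(2) gives R1. Lemma 5.4(1) gives R2, with $\sigma_{\mathsf{PA}}\circ\tau_0$.

Reductions (i) and (ii) cover all cases with $\Gamma'=\Sigma_1$. Reductions (iii) and (iv) cover the unrestricted cases within a family. Between the families, combine (iii) with (v), taking $U=\mathsf{HA}$ in (v) for the kinds $\mathbf c,\mathbf m$ and $U=\mathbb N$ for the kind $\mathbf c^+$.

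All the translations are effective. Condition R2 holds for every choice of $\tau_0,n,v$, and R1 can be tested by Theorem 4.5. So suitable choices can be found by search. ∎

## 6. Non-Reductions

To prove $P\not\le P'$, it suffices to find a $P$-refutable formula $A$ with the following property: every $P'$-refutable $B$ has a refutation $\rho$ such that $[\![\rho]\!]$ contains no $P$-refutation of $A$. We use four formulas:
$$\begin{aligned}A_1&=\neg\Box\bigl((\Box p\vee\Box\neg p)\to\Box\bot\bigr),&A_2&=\Box\bot\to p\vee\neg p,\\A_3&=\Box\Box\bot\to\Box A_2,&A_4&=\Box(\Box\bot\to p)\vee\Box(\Box\bot\to\neg p).\end{aligned}$$

By the formalized Rosser theorem, a Rosser sentence for $\mathsf{PA}$ refutes $A_1$ for $(\mathsf{PA},\mathbb N)$. A $\Sigma_1$ sentence independent of $\mathsf{PA}+\Box\bot$ refutes $A_4$ for $(\mathsf{PA},\mathsf{PA})$.

For the other two, take the frame $0\prec1\prec2\prec3$ in which $\sqsubset$ is $\prec$ without the pair $(2,3)$. Interpret $p$ as $S_3$. In $\mathsf{ACA}_0+L_1$, (S4), (S5) and gluing give an $\mathsf{HA}$-prime with label $2$ contained in one with label $3$. It contains $\Box\bot$ by (S3), and omits $S_3\vee\neg S_3$. Also, $L_1$ implies $\Box\Box\bot$ by (S3). Since $\mathsf{PA}+L_1$ is consistent, $S_3$ refutes $A_3$ for $(\mathsf{HA},\mathsf{HA})$. It therefore also refutes $A_2$ for $(\mathsf{PA},\mathsf{HA})$.

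### 6.1. Four obstructions

**Theorem 6.1.**

1. $\mathcal{PL}(\mathsf{PA},\mathbb N)\not\le\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathsf{HA})$.
2. $\mathcal{PL}(\mathsf{PA},\mathsf{HA})\not\le\mathcal{PL}_{\Sigma_1}(\mathsf{PA},\mathbb N)$.
3. $\mathcal{PL}(\mathsf{HA},\mathsf{HA})\not\le\mathcal{PL}_{\Sigma_1}(\mathsf{PA},\mathsf{HA})$.
4. $\mathcal{PL}_{\Sigma_1}(\mathsf{PA},\mathsf{PA})\not\le\mathcal{PL}(\mathsf{HA},\mathbb N)$.

*Proof.* In part $j$ we use $A_j$. Let $B$ be refutable for the right-hand side.

(1) Take a chart for $B$. Add two nodes $x\sqsubset y$ outside $K^+$, comparable with no old node except $0$. The result is still a chart. Let $\rho$ be its refutation, and let $\varphi$ be generated by $\rho$.

The theory $\mathsf{PA}+S_y$ proves $\Box\bot$ and decides every $S_\alpha$. By Lemma 3.2, it decides $\varphi$. So (S3) and (S4) give
$$\mathsf{PA}+L_x\vdash(\Box_{\mathsf{PA}}\varphi\vee\Box_{\mathsf{PA}}\neg\varphi)\wedge\neg\Box\bot.$$
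Since $\mathsf{PA}+L_x$ is consistent, the instance of $A_1$ at $\varphi$ is true.

(2) Take $\rho$ and $\delta$ from Corollary 4.6. By Lemma 3.2, every generated $\varphi$ satisfies
$$\mathsf{HA}\vdash\delta\to(\Box\bot\to\varphi\vee\neg\varphi).\tag{6.1}$$
Here $\mathsf{HA}\vdash\delta$, so $\varphi$ does not refute $A_2$.

(3) Again use Corollary 4.6. Condition (6.1) holds, and $\mathsf{HA}\vdash\Box\Box\bot\to\Box_{\mathsf{HA}}\delta$. So $\mathsf{HA}$ proves the instance of $A_3$ at every generated $\varphi$.

(4) Take a refutation of $B$, and conjoin $\forall x(x=x)$ to each of its values. By Lemma 3.2, a generated $\Sigma_1$ sentence is then a combination of sentences $\Box_R\psi$ alone. So $\mathsf{PA}+\Box\bot$ decides it, and it does not refute $A_4$. ∎

*Proof of the Main Theorem.* Theorems 4.5 and 5.5 give everything except necessity. If two kinds satisfy $k\not\le k'$, then one of the following holds:
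$$\mathbf c^+\le k\text{ and }k'\le\mathbf i;\qquad\mathbf m\le k\text{ and }k'\le\mathbf c^+;\qquad\mathbf i\le k\text{ and }k'\le\mathbf m.$$
By Theorem 5.5 and transitivity, a reduction would contradict part 1, 2 or 3 of Theorem 6.1, respectively. If $\Gamma=\Sigma_1$ and $\Gamma'=\mathrm{Sent}$, it would contradict part 4. ∎

### 6.2. $\Sigma_1$ sentences up to provable equivalence

Part 4 above exploits syntax. Let $\le_{\rm eq}$ be the reducibility obtained when the values of a $\Sigma_1$ refutation need only be $\mathsf{HA}$-equivalent to $\Sigma_1$ sentences. The ten degrees remain distinct, and exactly one new covering relation appears.

**Theorem 6.2.** *On the 28 logics, $\le_{\rm eq}$ is the transitive closure of $\le$ together with*
$$\mathcal{PL}_{\Sigma_1}(\mathsf{PA},\mathbb N)\le_{\rm eq}\mathcal{PL}(\mathsf{HA},\mathbb N).$$

*Proof.* The operations defining $[\![\sigma]\!]$ respect $\mathsf{HA}$-equivalence, so $\le$ implies $\le_{\rm eq}$. The new reduction is $f(A)=A^\flat$, by Corollary 4.6 and Lemma 5.4. For R2, keep the values of the variables of $A$ and send the others to $\bot$.

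The proofs of Theorem 6.1(1)–(3) apply unchanged, so reductions still respect kinds. It remains to prove:

- (a) $\mathcal{PL}_{\Sigma_1}(\mathsf{PA},\mathsf{PA})\not\le_{\rm eq}\mathcal{PL}(\mathsf{HA},\mathsf{HA})$;
- (b) $\mathcal{PL}_{\Sigma_1}(\mathsf{PA},\mathsf{PA})\not\le_{\rm eq}\mathcal{PL}(\mathsf{PA},\mathbb N)$;
- (c) $\mathcal{PL}_{\Sigma_1}(\mathsf{PA},\mathsf{HA})\not\le_{\rm eq}\mathcal{PL}(\mathsf{HA},\mathbb N)$.

Take the chart of Lemma 4.2 for a formula $B$ refutable on the right. Call a type *final* if it is classical and contains all boxed formulas of $X$. Choose sets $c$ of types as follows:

- in (a), the set of all types containing all boxed formulas;
- in (b), the set of the $t_\alpha$ with $\alpha$ a leaf;
- in (c), each of the sets $c_\alpha$ with $\alpha$ a leaf.

For each chosen $c$ and each ordered pair $(t,t')$ of final types in $c$, add inner leaves $y\prec z$ with $t_y=t$ and $t_z=t'$. They are comparable with no other node except $0$. If $T=\mathsf{HA}$, put $c_y=c_z=c$. If $T=\mathsf{PA}$, use singletons.

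The result is a chart. Condition (C5b) holds in (a) by the construction of $\operatorname{root}(b,Y)$. In (c) it is inherited from the old leaf, whose type contains all boxed formulas by (C3). Condition (C5c) holds because the new types are classical. The conditions at an inner root are inherited from the old leaves.

Let $\rho$ be the refutation given by this chart. Suppose that $\rho$ generates a sentence $\varphi$ which is $\mathsf{HA}$-equivalent to a $\Sigma_1$ sentence. By Lemma 3.2, $\mathsf{HA}+\Box\bot\vdash\varphi\leftrightarrow\rho(F)$ for a box-free $F$ in the variables of $B$.

For each new pair, (S5) gives $\mathsf{PA}$-primes with labels $y,z$ such that the trace of the first is included in that of the second. Both contain $\Box\bot$. Their $\rho$-types are $t,t'$, by (G4) and Lemma 4.4(3). If the first contains $\varphi$, then so does the second. Since all ordered pairs occur, $F$ has a constant truth value on the final types of each chosen $c$.

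In (a), this covers all valuations. In (b), it covers the types of all $\mathsf{PA}$-primes containing $\Box\bot$, since their labels are leaves by (S4). In both cases $\mathsf{PA}+\Box\bot$ decides $\varphi$, so $\varphi$ does not refute $A_4$.

In (c), let $\alpha$ be any leaf. Each $\mathsf{PA}$-prime containing $S_\alpha$ contains $\Box\bot$ and has a final $\rho$-type in $c_\alpha$. So $\mathsf{PA}+S_\alpha$ decides $\varphi$. By (A1), so does $\mathsf{HA}+S_\alpha$. Since $\mathsf{HA}\vdash\Box\bot\to\bigvee_{\alpha\text{ a leaf}}S_\alpha$, the sentence $\varphi$ does not refute $A_2$. ∎

In particular, $\le$ and $\le_{\rm eq}$ agree on the 21 logics of [Moj21].

## 7. Conclusion

**Corollary 7.1.** *For both $\le$ and $\le_{\rm eq}$, the hardest of the 28 logics are exactly $\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathbb N)$ and $\mathcal{PL}_{\Sigma_1}(\mathsf{HA}^*,\mathbb N)$.*

The five reductions between provability logics conjectured in [Moj21, §9] are instances of the Main Theorem. That conjecture also proposes particular axiomatizations, which we have not addressed. We end with two limits on extending the result.

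**Remark 7.2.** If Definition 3.1 allows arbitrary recursively axiomatized theories $R$, then all 28 logics are equivalent. For $S=\exists x\,\theta(x)$ with $\theta\in\Delta_0$, let $R$ have the axioms $\bar n\ne\bar n$ for those $n$ that satisfy $\theta$. Then $\mathsf{HA}\vdash\Box_R\bot\leftrightarrow S$. So, by Theorem 4.5, every $[\![\sigma]\!]$ contains a refutation of every refutable $A$. One may then take $f(A)=\bot$.

**Remark 7.3.** The logic $\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathbb N)$ does not remain hardest when arbitrary sound metatheories are admitted. Let $U=\mathsf{PA}+\psi$, where the sentence $\psi$ expresses uniform $\Sigma_1$-reflection for $\mathsf{PA}$. By Löb's theorem, $U\nvdash\Box_{\mathsf{PA}}\neg\psi\to\neg\psi$. Hence $\Box p\to p$ is not in $\mathcal{PL}(\mathsf{PA},U)$.

However, $U$ proves reflection for implications between $\Sigma_1$ sentences, and therefore for all combinations of $\Sigma_1$ sentences. By Lemma 3.2, $\mathcal{PL}(\mathsf{PA},U)$ is not reducible to any $\Sigma_1$-provability logic.

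## References

- **[AB04]** S. Artemov and L. Beklemishev, Provability logic, *Handbook of Philosophical Logic*, 2nd ed., vol. 13, Springer, 2004, 189–360.
- **[AM15]** M. Ardeshir and M. Mojtahedi, Reduction of provability logics to $\Sigma_1$-provability logics, *Logic J. IGPL* 23 (2015), 842–847.
- **[AM18]** M. Ardeshir and M. Mojtahedi, The $\Sigma_1$-provability logic of HA, *Ann. Pure Appl. Logic* 169 (2018), 997–1043.
- **[AM19]** M. Ardeshir and M. Mojtahedi, The $\Sigma_1$-provability logic of HA\*, *J. Symbolic Logic* 84 (2019), 1118–1135.
- **[Ber90]** A. Berarducci, The interpretability logic of Peano arithmetic, *J. Symbolic Logic* 55 (1990), 1059–1089.
- **[Ghi99]** S. Ghilardi, Unification in intuitionistic logic, *J. Symbolic Logic* 64 (1999), 859–880.
- **[Iem01]** R. Iemhoff, On the admissible rules of intuitionistic propositional logic, *J. Symbolic Logic* 66 (2001), 281–294.
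- **[Jap94]** G. Japaridze, A simple proof of arithmetical completeness for $\Pi_1$-conservativity logic, *Notre Dame J. Formal Logic* 35 (1994), 346–354.
- **[Moj21]** M. Mojtahedi, Hard provability logics, in *Mathematics, Logic, and their Philosophies*, Springer, 2021. Numbering follows arXiv:1911.04284.
- **[Moj22a]** M. Mojtahedi, On the provability logic of HA, arXiv:2206.00445.
- **[Moj22b]** M. Mojtahedi, Relative unification in intuitionistic logic: towards the provability logic of Heyting Arithmetic, arXiv:2206.00446.
- **[Smo73]** C. Smoryński, Applications of Kripke models, in *Lecture Notes in Mathematics* 344, Springer, 1973, 324–391.
- **[Sol76]** R. Solovay, Provability interpretations of modal logic, *Israel J. Math.* 25 (1976), 287–304.
- **[TvD88]** A. S. Troelstra and D. van Dalen, *Constructivism in Mathematics*, vol. I, North-Holland, 1988.
- **[Vis82]** A. Visser, On the completeness principle: a study of provability in Heyting's arithmetic and extensions, *Ann. Math. Logic* 22 (1982), 263–295.
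- **[Vis02]** A. Visser, Substitutions of $\Sigma^0_1$-sentences: explorations between intuitionistic propositional logic and intuitionistic arithmetic, *Ann. Pure Appl. Logic* 114 (2002), 227–271.
- **[Vis05]** A. Visser, Faith & falsity, *Ann. Pure Appl. Logic* 131 (2005), 103–131.
- **[VZ19]** A. Visser and J. Zoethout, Provability logic and the completeness principle, *Ann. Pure Appl. Logic* 170 (2019), 718–753.
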